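\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath, enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\Des}{\operatorname{Des}}

\begin{document}
\title[Isoperimetric comparison theorems]{Sharp isoperimetric comparison theorems for tessellations of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp bounds for the isoperimetric constants of tessellations in every dimension, with regular tessellations, and more generally Coxeter groups, as the extremal models. For example, let $T$ be a simply connected manifold glued from copies of a regular $d$-polytope $P=\{p_1,\dots,p_{d-1}\}$, with the faces of codimension at least three removed. If every ridge is surrounded by between $r_1$ and $r_2$ cells, and $1/p_{d-1}+1/r_1\le 1/2$, then the isoperimetric constant of $T$ lies between those of the regular tessellations $\{P,r_1\}$ and $\{P,r_2\}$. In general, the upper bound needs nothing beyond the degree bounds, while the lower bound needs a condition on links. For right-angled cells Gromov's flag condition suffices. The planar case is Oh's answer to a question of Lyons and Peres. We also obtain comparison theorems for the bottom of the spectrum, growth and return probabilities. In particular, the Cheeger constant and the spectral radius of a Coxeter group are monotone functions of its Coxeter matrix.
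\end{abstract}

\maketitle

\section{Introduction}
This paper concerns tessellations of arbitrary dimension, whose isoperimetric constants we compare with those of regular tessellations. Our main tool is the Demazure product of a Coxeter group, which supplies discrete substitutes for the exponential map and its inverse. We begin with the background.

The Cheeger constant of hyperbolic $d$-space is $d-1$. A complete simply connected $d$-manifold of sectional curvature at most $-1$ has Cheeger constant at least $d-1$ \cite{Yau}, and a complete open $d$-manifold of curvature at least $-1$ has Cheeger constant at most $d-1$. Hyperbolic space is extremal in the same way for the bottom of the spectrum and for the heat kernel; see \cite{CY, Cheng, McK}.

In a tessellation of the plane, degrees take the place of curvature. Write $\imath(G)=\inf|\partial A|/|A|$, where $A$ runs over the finite nonempty vertex sets of a graph $G$ and $\partial A$ is the edge boundary. H\"aggstr\"om, Jonasson and Lyons \cite{HJL} and Higuchi and Shirai \cite{HS} found that for the regular tessellation with vertex degree $p$ and face degree $q$ this constant is
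\[
\Phi(p,q)=(p-2)\sqrt{1-\frac{4}{(p-2)(q-2)}}.
\]
The following theorem of Oh \cite{Oh} settled a conjecture of Lawrencenko, Plummer and Zha \cite{LPZ} and a question of Lyons and Peres \cite[Question 6.21]{LP}.

\begin{theorem}[Oh]\label{T:Oh}
Let $G$ be a tessellation of the plane with vertex degrees in $[p_1,p_2]$ and face degrees in $[q_1,q_2]$, where $1/p_1+1/q_1\le1/2$. Then
$\Phi(p_1,q_1)\le\imath(G)\le\Phi(p_2,q_2)$.
\end{theorem}

These results rest on Euler's formula or the Gauss--Bonnet theorem, and on the explicit value of $\Phi$. The Riemannian theorems hold in all dimensions, so one is led to the next question. Angel, Benjamini and Horesh \cite{ABH} expressed a similar wish for their discrete version of Weil's inequality.

\begin{question}\label{Q}
Are regular tessellations extremal for the isoperimetric constant in higher dimensions as well?
\end{question}

We study Question~\ref{Q} in the following setting. Let $S$ be a finite set of colors. A \emph{chamber graph} is a connected graph $X$ whose edges are colored by $S$ so that each vertex $c$, called a \emph{chamber}, lies on exactly one edge of each color $s$. The other end of that edge is $cs\ne c$. For $J\subset S$, a \emph{$J$-residue} is a component of the graph obtained by keeping only the edges with colors in $J$. For $s\ne t$, the $\{s,t\}$-residue of $c$ is an even cycle or a line, and half its length is the \emph{degree} $m_{st}(c)$.

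The flags of a $d$-dimensional tessellation form a chamber graph with $S=\{0,\dots,d\}$, in which two flags are joined by an edge of color $i$ if they differ only in their $i$-dimensional faces. Here $m_{ij}(c)=2$ for $|i-j|\ge2$, and $\{m_{01}(c),\dots,m_{d-1,d}(c)\}$ is the local Schl\"afli symbol. In the plane it consists of a face degree and a vertex degree.

The model space is the Cayley graph of a Coxeter group
\[
W=\langle S\mid s^2=1,\ (st)^{m_{st}}=1\rangle,\qquad 2\le m_{st}\le\infty,
\]
which we also denote by $W$. The flag graph of every regular tessellation is of this form. A set $J\subset S$, and any $J$-residue of $X$, is called \emph{spherical} if the subgroup $W_J$ generated by $J$ is finite.

Give the edges of color $s$ a weight $a_s\in(0,\infty]$, with the convention $\infty\cdot0=0$. The same weights are used on $X$ and on $W$. We put
\[
\imath(X)=\inf_A\frac{\sum_s a_s|\partial_sA|}{|A|},
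\]
where $\partial_sA$ is the set of edges of color $s$ leaving the finite nonempty set $A$. Infinite weights give back the usual constants of a tessellation. If $a_d=1$ and the other weights are infinite, only unions of cells compete, and their area and volume are measured by counting flags. If $a_0=1$ and the other weights are infinite, we get the dual problem for sets of vertices.

More generally, for $\alpha\ge1$ and a finite nonempty set $\Omega$ of vertices of a weighted graph $X$, let
\[
\mathcal E_\alpha(u)=\sum_{e=\{c,c'\}}a_e|u(c)-u(c')|^\alpha,\qquad
\lambda_\alpha(\Omega)=\min_{\substack{u\ne0\\ \operatorname{supp}u\subset\Omega}}\frac{\mathcal E_\alpha(u)}{\sum_c|u(c)|^\alpha},
\]
\[
\Lambda_\alpha(X,n)=\inf_{|\Omega|\le n}\lambda_\alpha(\Omega),\qquad
\lambda_\alpha(X)=\inf_n\Lambda_\alpha(X,n).
\]
Decomposition into level sets gives $\lambda_1(X)=\imath(X)$, and $\lambda_2(X)$ is the bottom of the spectrum of the Laplacian. The functions $\Lambda_1$ and $\Lambda_2$ are the isoperimetric and Faber--Krahn profiles.

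Our first theorem answers the upper half of Question~\ref{Q} completely.

\begin{theorem}\label{T:upper}
Let $X$ be a chamber graph with $m_{st}(c)\le m_{st}$ for all chambers $c$ and all $s\ne t$. Then for all weights, all $\alpha\ge1$ and all $n\ge1$,
\[
\Lambda_\alpha(X,n)\le\Lambda_\alpha(W,n).
\]
In particular, $\imath(X)\le\imath(W)$ and $\lambda_2(X)\le\lambda_2(W)$.
\end{theorem}

For the lower bound, call $X$ \emph{simply connected} if its fundamental group is normally generated by closed paths lying in spherical residues. In dimension three, simple connectivity and degree bounds are no longer enough (Section~\ref{S:last}). We add a \emph{link condition}, stated in Section~\ref{S:lower}, which involves one spherical residue at a time.

\begin{theorem}\label{T:lower}
Let $X$ be a simply connected chamber graph satisfying the link condition. Then for all weights and all $\alpha\ge1$,
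\[
\lambda_\alpha(X)\ge\lambda_\alpha(W).
\]
In particular, $\imath(X)\ge\imath(W)$. The link condition holds if every spherical residue is isomorphic, as a colored graph, to the Cayley graph of a Coxeter group with labels $m'_{st}\ge m_{st}$. These labels may vary from one residue to another.
\end{theorem}

In the plane the last condition is just the lower bound on degrees, so Theorems~\ref{T:upper} and~\ref{T:lower} give a new proof of the comparison in Theorem~\ref{T:Oh}. They also give a statement of the same shape in every dimension.

Let $P$ be a regular $d$-polytope with Schl\"afli symbol $\{p_1,\dots,p_{d-1}\}$. A \emph{$P$-manifold} $T$ is a connected space obtained from copies of $P$ by gluing their facets in pairs by isometries and deleting the faces of codimension at least three. We require that no ridge (face of codimension two) be identified with itself by a nontrivial map. Let $\imath^*(T)$ be the isoperimetric constant of the dual graph of $T$. Let $\Psi(P,r)$ be its value for the regular tessellation $\{p_1,\dots,p_{d-1},r\}$, which has $r$ cells around each ridge.

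\begin{corollary}\label{C:cells}
Let $T$ be a simply connected $P$-manifold with at least $r_1$ and at most $r_2$ cells around each ridge, where $1/p_{d-1}+1/r_1\le1/2$. Then
\[
\Psi(P,r_1)\le\imath^*(T)\le\Psi(P,r_2).
\]
\end{corollary}

For instance, this applies to the universal cover of any ideally triangulated $3$-manifold with edge valences between $r_1\ge6$ and $r_2$. Another consequence comes from taking a Coxeter group for $X$ in Theorem~\ref{T:upper}.

\begin{corollary}\label{C:cox}
Let $W$ and $W'$ be Coxeter groups on $S$ with $m_{st}\le m'_{st}$ for all $s\ne t$. Then $\Lambda_\alpha(W,n)\le\Lambda_\alpha(W',n)$ for all weights, $\alpha$ and $n$. Thus the Cheeger constant is nondecreasing in the Coxeter matrix, and the spectral radius of simple random walk is nonincreasing.
\end{corollary}

When each $m_{st}$ divides $m'_{st}$, this is the familiar monotonicity under quotients. Terragni \cite{Ter} proved that the sizes of spheres are monotone without any divisibility assumption.

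For right-angled cells we can replace the link condition by ordinary nonpositive curvature. A simple polytope $P$ is \emph{flag} if any family of pairwise intersecting facets has a common point. Let $W_P$ be the Coxeter group generated by the facets, with $m_{st}=2$ if $s$ and $t$ meet and $m_{st}=\infty$ otherwise. Two adjacent cells of a tessellation are \emph{mirror images} if some combinatorial isomorphism between them fixes every face of their common facet. For copies of a regular polytope this is automatic.

\begin{theorem}\label{T:right}
Let $P$ be a simple flag polytope. Let $T$ be a polytopal complex which is a simply connected manifold, and whose cells are combinatorially isomorphic to $P$. Suppose that adjacent cells are mirror images and that all vertex links are flag complexes. Then the dual graph $G$ of $T$, with unit weights, satisfies
\[
\lambda_\alpha(G)\ge\lambda_\alpha(W_P)\qquad\text{for all }\alpha\ge1.
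\]
\end{theorem}

By Gromov's criterion \cite{Gro}, this covers every CAT$(-1)$ manifold tessellated by right-angled dodecahedra or $120$-cells. Their isoperimetric constants are minimized by the honeycombs $\{5,3,4\}$ and $\{5,3,3,4\}$. All the bounds above are attained by the models. The proofs never use the values of the model constants, which are unknown in most cases. We do not prove the lower bound for all nonpositively curved tessellations; see Section~\ref{S:last}.

Several ideas come from earlier work. Transplanting an eigenfunction of the model is the method of Cheng \cite{Cheng}. Symmetrization by reflections is Harper's stabilization \cite{Har}. White \cite{Whi} and Lyons and White \cite{LW} used reflections to prove that transition probabilities on a fixed Coxeter group decrease away from the identity. Maps between Coxeter groups with different labels are studied in \cite{BGL, Rea}. Our passage from links to the whole space is modeled on Tits's local approach to buildings \cite{Tits}; for complexes of Coxeter cells, see also the walls of Haglund and Paulin \cite{HP}.

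Sections~\ref{S:prelim} and~\ref{S:Dem} collect notation and facts about Coxeter groups, and Section~\ref{S:lemmas} contains two analytic lemmas. Theorems~\ref{T:upper}, \ref{T:lower} and~\ref{T:right} are proved in Sections~\ref{S:upper}, \ref{S:lower} and~\ref{S:right}. Section~\ref{S:walks} treats growth and random walks, and Section~\ref{S:last} discusses the hypotheses.

\section{Preliminaries}\label{S:prelim}
A path in a chamber graph is called a \emph{gallery}, and the word formed by its colors is its \emph{type}. A gallery is determined by its first chamber and its type. Subwords need not consist of consecutive letters. A \emph{subresidue} of a $J$-residue $R$ is a $K$-residue contained in $R$, with $K\subset J$. In a colored graph which may lack some edges, we say \emph{$J$-component} instead of $J$-residue.

We call the parameters \emph{smooth} if $\alpha>1$ and all weights are finite. In that case put $\langle r\rangle=|r|^{\alpha-1}\operatorname{sgn}r$ and
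\[
Lu(c)=\sum_{e=\{c,c'\}}a_e\langle u(c)-u(c')\rangle,
\]
the sum being over the edges at $c$. For finitely supported $g$,
\begin{equation}\label{E:parts}
\sum_c g(c)Lu(c)=\sum_{e=\{c,c'\}}a_e\langle u(c)-u(c')\rangle\bigl(g(c)-g(c')\bigr).
\end{equation}

For a fixed finite set $\Omega$, the minimum defining $\lambda_\alpha(\Omega)$ may be taken over the compact set of functions with $\max|u|=1$. Hence it is continuous in $\alpha\in[1,\infty)$ when the weights are finite. For arbitrary weights it is the increasing limit of the values for the weights $\min(a_s,N)$. Therefore \emph{an inequality $\lambda_\alpha(\Omega)\le\lambda_\alpha(\Omega')$ between two fixed finite sets holds for all parameters as soon as it holds for the smooth ones.}

For Coxeter groups we refer to \cite{BB}. Let $\ell$ be the word length on $W$. A \emph{reflection} is a conjugate of an element of $S$. The \emph{Bruhat order} is generated by the relations $x<tx$, where $t$ is a reflection and $\ell(x)<\ell(tx)$. Equivalently, $x\le y$ if some (and then every) reduced word for $y$ has a subword which is a reduced word for $x$. An \emph{ideal} is a nonempty set closed downwards in this order; it is connected in the Cayley graph. A function $v$ on $W$ is \emph{decreasing} if $x\le y$ implies $v(x)\ge v(y)$.

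For a reflection $t$, let $H_t=\{x:x<tx\}$. Left multiplication by $t$ preserves colors and exchanges $H_t$ with its complement. Every edge with exactly one end in $H_t$ has the form $\{x,tx\}$.

The \emph{descent set} of $w$ is $\Des(w)=\{s\in S:ws<w\}$. It is spherical, and $w$ is the unique longest element of the coset $wW_{\Des(w)}$.

\section{The Demazure product}\label{S:Dem}
For $x\in W$ and $s\in S$, let $x*s$ be the larger of $x$ and $xs$. This extends to an associative product on $W$, the \emph{Demazure product}. For a word $f=s_1\cdots s_n$ we write $\delta(f)=s_1*\cdots*s_n$, and we apply $\delta$ to a gallery through its type. We use two standard facts; see \cite{BGL} and \cite[Section 3]{KM}.
\begin{enumerate}[(D1)]
\item The monoid $(W,*)$ is presented by the generators $S$, the relations $s*s=s$, and the braid relations $s*t*s*\cdots=t*s*t*\cdots$ with $m_{st}$ factors on each side, for $m_{st}<\infty$.
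\item We have $x\le\delta(f)$ if and only if some subword of $f$ is a reduced word for $x$.
\end{enumerate}
It follows that $*$ is monotone in both arguments, that $\delta(f')\le\delta(f)$ for each subword $f'$ of $f$, and that the ordinary product of $f$ is at most $\delta(f)$. Also $\delta(f)\in W_J$ exactly when all letters of $f$ belong to $J$, and $x*y\in xW_J$ for $y\in W_J$. Finally,
\begin{equation}\label{E:absorb}
x*y\ge x,\quad\text{with equality if and only if }y\in W_{\Des(x)}.
\end{equation}
Indeed, if a reduced word for $y$ contains a letter $s\notin\Des(x)$, then $x*y\ge x*s>x$.

The advantage of $*$ over the group law is that a braid relation of length $m$ implies the braid relations of all greater lengths. So if $W'$ has labels $m'_{st}\ge m_{st}$, the identity of $S$ extends to a homomorphism
\begin{equation}\label{E:eta}
\eta:(W',*)\to(W,*).
\end{equation}
By the subword description, $\eta$ preserves the Bruhat order.

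\section{Two lemmas}\label{S:lemmas}
The first lemma contains all that we need to know about extremal functions on the model.

\begin{lemma}\label{L:sym}
\begin{enumerate}[(a)]
\item For every finite nonempty $\Omega\subset W$ there is an ideal $D$ with $|D|\le|\Omega|$ and $\lambda_\alpha(D)\le\lambda_\alpha(\Omega)$.
\item For smooth parameters and a finite ideal $D$, there is a decreasing function $v\ge0$ whose support is exactly $D$ and which satisfies
\begin{equation}\label{E:eigen}
Lv=\lambda_\alpha(D)\,v^{\alpha-1}\quad\text{on }D.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\ge0$ be finitely supported and let $t$ be a reflection. For $x\in H_t$ define
\[
v^t(x)=\max\{v(x),v(tx)\},\qquad v^t(tx)=\min\{v(x),v(tx)\}.
\]
An edge $\{x,tx\}$ contributes equally to $\mathcal E_\alpha(v)$ and to $\mathcal E_\alpha(v^t)$. The other edges come in pairs of equal weight, consisting of an edge in $H_t$ and its image under $t$. By convexity,
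\[
|\max(y,y')-\max(z,z')|^\alpha+|\min(y,y')-\min(z,z')|^\alpha\le|y-z|^\alpha+|y'-z'|^\alpha
\]
for all real $y,y',z,z'$. Thus $\mathcal E_\alpha(v^t)\le\mathcal E_\alpha(v)$. If $v$ is supported in an ideal, then so is $v^t$.

If $v^t\ne v$, replacing $v$ by $v^t$ strictly lowers $\sum_x\ell(x)v(x)$. Only finitely many rearrangements of $v$ have this sum below a given bound. So after finitely many replacements we reach a function fixed by all these operations, that is, a decreasing function. Its support is an ideal.

Minimizers can be taken nonnegative, since $\mathcal E_\alpha(|v|)\le\mathcal E_\alpha(v)$. Starting from a minimizer for $\Omega$, we obtain (a). Starting from a minimizer for $D$, we obtain a decreasing minimizer supported in $D$, and \eqref{E:eigen} is its Euler--Lagrange equation. If $v$ vanished at a point of $D$, then by \eqref{E:eigen} it would vanish at all neighbors of that point, and hence on all of $D$. This proves (b).
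\end{proof}

The second lemma gives lower bounds. For use in Section~\ref{S:right}, we allow an edge to have different names at its two ends.

\begin{lemma}\label{L:lower}
Let $G$ be a weighted graph in which the edges at each vertex are named bijectively by $S$, an edge named $s$ having weight $a_s$. Let $\varphi$ map the vertices of $G$ to $W$. Suppose that whenever $\varphi(c)s>\varphi(c)$, the edge named $s$ at $c$ is also named $s$ at its other end $c'$, and $\varphi(c')=\varphi(c)s$. Then $\lambda_\alpha(G)\ge\lambda_\alpha(W)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a finite nonempty set of vertices, and choose a finite ideal $D\supset\varphi(\Omega)$. It suffices to prove $\lambda_\alpha(\Omega)\ge\lambda_\alpha(D)$ for smooth parameters.

Keep only the edges that arise in the hypothesis. Deleting the others can only lower $\lambda_\alpha(\Omega)$. Take $v$ from Lemma~\ref{L:sym}(b), and put $u=v\circ\varphi$, which is positive on $\Omega$. Let $c\in\Omega$ and $x=\varphi(c)$. If the edge named $s$ at $c$ was kept, then $\varphi$ maps its other end to $xs$. If it was deleted, then $xs<x$, and so $\langle v(x)-v(xs)\rangle\le0$. Hence, in the remaining graph,
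\begin{equation}\label{E:super}
Lu(c)\ge Lv(x)=\lambda_\alpha(D)\,u(c)^{\alpha-1}.
\end{equation}

We conclude with the usual Picone argument. Let $f\ge0$ be supported in $\Omega$. Put $g=f^\alpha/u^{\alpha-1}$ on $\Omega$ and $g=0$ elsewhere. We claim that on every edge
\begin{equation}\label{E:picone}
\langle u(c)-u(c')\rangle\bigl(g(c)-g(c')\bigr)\le|f(c)-f(c')|^\alpha.
\end{equation}
We may assume that $b=u(c)-u(c')>0$. If $f(c')=0$, the claim follows from $b\le u(c)$. Otherwise $u(c')>0$. The function $(y,z)\mapsto y^\alpha/z^{\alpha-1}$ is convex and homogeneous of degree one, hence subadditive, and so
\[
g(c)\le\frac{\bigl(f(c')+|f(c)-f(c')|\bigr)^\alpha}{(u(c')+b)^{\alpha-1}}
\le g(c')+\frac{|f(c)-f(c')|^\alpha}{b^{\alpha-1}}.
\]
This proves \eqref{E:picone}. Together with \eqref{E:parts} and \eqref{E:super} it gives
\[
\mathcal E_\alpha(f)\ge\sum_c g(c)Lu(c)\ge\lambda_\alpha(D)\sum_c f(c)^\alpha.\qedhere
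\]
\end{proof}

\section{Proof of Theorem~\ref{T:upper}}\label{S:upper}
Throughout this section we assume $m_{st}(c)\le m_{st}$. For a set $A$ of chambers put $A*s=A\cup As$. These operations are idempotent and preserve unions. Start from a single chamber on an $\{s,t\}$-cycle of length $2k$, and apply $s$ and $t$ alternately $j\ge1$ times. The result is an arc with $\min(2j,2k)$ chambers. For $j=m_{st}<\infty$ it is the whole cycle, whichever letter came first. Thus the braid relations hold, and by (D1) the monoid $(W,*)$ acts on sets of chambers.

Fix a chamber $o$ and define
\[
B(x)=\{o\}*x,\qquad x\in W.
\]
If $\delta(f)=x$, then $B(x)$ consists of the endpoints of the galleries from $o$ whose types are subwords of $f$. We say that $x$ is a \emph{position} of the chamber $c$ if $x$ is minimal in the Bruhat order subject to $c\in B(x)$. A chamber may have several positions, and every chamber of $B(y)$ has a position $x\le y$.

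\begin{lemma}\label{L:pos}
\begin{enumerate}[(a)]
\item Each $x\in W$ is a position of at most one chamber.
\item If $x$ is a position of $c$, then $cs\in B(xs)$ for every $s\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a reduced word $f$ for $x$. A proper subword $f'$ has $\delta(f')<x$, and the gallery of type $f'$ from $o$ ends in $B(\delta(f'))$. So only the endpoint of the gallery of type $f$ can have position $x$. This proves (a).

If $xs>x$, then $cs\in B(x)*s=B(xs)$. If $xs<x$, then $B(x)=B(xs)\cup B(xs)s$, while $c\notin B(xs)$ by minimality. Again $cs\in B(xs)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:upper}]
Let $D$ be a finite ideal, and put $\Omega=\bigcup_{x\in D}B(x)$. Every chamber of $\Omega$ has a position in $D$, so $|\Omega|\le|D|$ by Lemma~\ref{L:pos}(a). In view of Lemma~\ref{L:sym}(a), it remains to show that $\lambda_\alpha(\Omega)\le\lambda_\alpha(D)$. We may assume that the parameters are smooth.

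Take $v$ from Lemma~\ref{L:sym}(b), and define
\[
u(c)=\max\{v(x):c\in B(x)\}.
\]
The support of $u$ is $\Omega$. Since $v$ is decreasing, for $c\in\Omega$ the maximum is attained at a position $x\in D$ of $c$. Lemma~\ref{L:pos}(b) gives $u(cs)\ge v(xs)$ for every $s$, and therefore
\[
Lu(c)\le Lv(x)=\lambda_\alpha(D)\,u(c)^{\alpha-1}.
\]
Multiply by $u(c)$ and sum. By \eqref{E:parts} we get $\mathcal E_\alpha(u)\le\lambda_\alpha(D)\sum_cu(c)^\alpha$, as required.
\end{proof}

Corollary~\ref{C:cox} is the case in which the chamber graph is $W$ and the model is $W'$.

\section{Proof of Theorem~\ref{T:lower}}\label{S:lower}
We say that $X$ satisfies the \emph{link condition} if every spherical residue $R$ has the following two properties.
\begin{enumerate}[(L1)]
\item For $c,z\in R$, the set of elements $\delta(\gamma)$, where $\gamma$ is a gallery in $R$ from $c$ to $z$, has a least member $\delta_R(c,z)$.
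\item For each $c\in R$ and each subresidue $Q$ of $R$, there is $g\in Q$ such that
\[
\delta_R(c,z)=\delta_R(c,g)*\delta_Q(g,z)\qquad\text{for all }z\in Q.
\]
\end{enumerate}
Thus $R$ carries a $W$-valued distance, and there are nearest point projections onto its subresidues.

\begin{lemma}\label{L:examples}
Let $R$ be a spherical $J$-residue. In each of the following cases, $R$ and its subresidues satisfy \textup{(L1)} and \textup{(L2)}.
\begin{enumerate}[(a)]
\item $R$ is the Cayley graph of a Coxeter group on $J$ with labels $m'_{st}\ge m_{st}$.
\item The generators in $J$ commute, and $R$ is the dual graph of a flag triangulation of the $(|J|-1)$-sphere whose vertices are properly colored by $J$. Here an edge of $R$ has the color of the vertex in which its two simplices differ.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Demazure product of a gallery from $c$ to $z$, computed in the group with labels $m'_{st}$, is at least $c^{-1}z$. Equality holds for a shortest gallery. Applying \eqref{E:eta} gives (L1) with $\delta_R(c,z)=\eta(c^{-1}z)$, and the same formula holds in subresidues. Let $g\in Q$ be nearest to $c$. Then $\ell(c^{-1}z)=\ell(c^{-1}g)+\ell(g^{-1}z)$ for $z\in Q$, so $c^{-1}z=(c^{-1}g)*(g^{-1}z)$. Applying $\eta$ gives (L2).

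(b) A gallery from $c$ to $z$ must use every color at which these simplices differ. Since the simplices containing $c\cap z$ are connected by galleries, some gallery uses no other color. So $\delta_R(c,z)$ is the product of these colors, and likewise in subresidues. A subresidue $Q$ consists of the simplices containing some face $\rho$. By the flag property, $\rho$ and the vertices of $c$ adjacent to all of $\rho$ lie in a common $g\in Q$. A simplex $z\in Q$ agrees with $c$ at a color exactly when $g$ agrees with both $c$ and $z$ at that color. This is (L2).
\end{proof}

A map $\varphi$ from the vertices of a colored graph to $W$ is a \emph{folding} if the ends of each edge of color $s$ can be written as $c,c'$ with $\varphi(c')=\varphi(c)*s$. We call $\varphi(c)$ the \emph{label} of $c$. Retractions of buildings and the matroid maps of \cite{BGW} are the prototypes. For any edge $\{c,cs\}$, the element $\varphi(c)*s$ is the label of one of its ends, and
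\begin{equation}\label{E:fold}
\varphi(cs)\in\{\varphi(c)s,\ \varphi(c)*s\}.
\end{equation}
In particular, a folding of a chamber graph satisfies the hypothesis of Lemma~\ref{L:lower}.

Assume the link condition from now on. A function on a spherical residue $R$ is \emph{radial} if it has the form $\psi=x*\delta_R(g,\cdot)$ with $x\in W$ and $g\in R$. Given $\psi$, let $R_n$ be the subgraph of $R$ induced by the chambers $z$ with $\ell(\psi(z))\le n$.

\begin{lemma}\label{L:radial}
A radial function is a folding, and its restriction to any subresidue is radial. Each $R_n$ is connected or empty.
\end{lemma}

\begin{proof}
Restrictions are radial by (L2) and associativity. Restricting to single edges shows that $\psi$ is a folding. Let $z\in R_n$, and let $\gamma$ be a gallery from $g$ to $z$ with $\delta(\gamma)=\delta_R(g,z)$. For $z'$ on $\gamma$, an initial part of $\gamma$ shows that $\delta_R(g,z')\le\delta(\gamma)$, and so $\psi(z')\le\psi(z)$. Thus $\gamma$ joins $g$ to $z$ inside $R_n$.
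\end{proof}

The next statement is our version of the Cartan--Hadamard theorem.

\begin{proposition}\label{P:CH}
Let $X$ be simply connected and satisfy the link condition. For every chamber $o$ there is a folding $\varphi:X\to W$ with $\varphi(o)=1$.
\end{proposition}

\begin{proof}
We build a covering space of $X$ in stages $Y_0\subset Y_1\subset\cdots$. Each $Y_n$ is a connected colored graph with at most one edge of each color at each vertex. It carries a color preserving map $\pi:Y_n\to X$ and a folding $\varphi$ whose labels have length at most $n$. We maintain the following property.

\medskip
\noindent $(H_n)$ \emph{For every spherical $K$ and every $K$-component $C$ of $Y_n$, there are a $K$-residue $R$ of $X$ and a radial function $\psi$ on $R$ such that $\pi$ maps $C$ isomorphically onto $R_n$, and $\varphi=\psi\circ\pi$ on $C$.}
\medskip

Let $Y_0$ be a single vertex over $o$ with label $1$. Then $(H_0)$ holds with $\psi=\delta_R(o,\cdot)$.

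Suppose that $Y_n$ is given. Consider an element $w$ of length $n+1$, put $J=\Des(w)$, and let $C$ be a $J$-component of $Y_n$ with labels in $wW_J$. Take $R$ and $\psi$ from $(H_n)$. All values of $\psi$ lie in $wW_J$, whose unique longest element is $w$. So $\psi=w$ outside $R_n$. Enlarge $C$ to a copy of $R$ by adding new vertices with label $w$, together with the edges of $R$ at these vertices. We call this copy the \emph{block} of $(w,C)$. Doing this for all pairs $(w,C)$, with disjoint sets of new vertices, defines $Y_{n+1}$. The extended map $\varphi$ is a folding.

Suppose that an old vertex $y$ receives a new edge of color $s$ in the block of $(w,C)$. Then $y$ had no edge of that color before, because such an edge would lie in $C$. Moreover $w=\varphi(y)*s$, so $y$ and $s$ determine the block. Hence $Y_{n+1}$ has at most one edge of each color at each vertex.

To verify $(H_{n+1})$, let $K$ be spherical and let $C'$ be a $K$-component of $Y_{n+1}$.

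\smallskip
\emph{Case 1: $C'$ has no old vertex.} Then $C'$ lies in one block and has a constant label $w$. With $J=\Des(w)$, it is a copy of a $(J\cap K)$-residue $Q$ of $X$. Let $R'$ be the $K$-residue containing $Q$, choose $g\in Q$, and put $\psi'=w*\delta_{R'}(g,\cdot)$. By \eqref{E:absorb}, a chamber $z$ lies in $R'_{n+1}$ if and only if $\delta_{R'}(g,z)\in W_J$, that is, if and only if $z\in Q$. By \eqref{E:fold}, no edge with color outside $J$ joins two chambers with label $w$. So $R'_{n+1}=Q$ as graphs, as required.

\smallskip
\emph{Case 2: $C'$ contains a $K$-component $C_0$ of $Y_n$.} Take $R'$ and $\psi'$ from $(H_n)$, and let $\sigma:R'_n\to C_0$ be the inverse of $\pi$. We extend $\sigma$ to $R'_{n+1}$.

Let $z\in R'$ be such that $w=\psi'(z)$ has length $n+1$. Put $J=\Des(w)$, and let $Q$ be the $(J\cap K)$-residue of $z$. The values of $\psi'$ on $Q$ lie in $wW_J$. Thus $Q\subset R'_{n+1}$, and $\psi'=w$ on $Q\setminus R'_n$. By \eqref{E:fold}, every edge of $R'_{n+1}$ at a chamber of $Q\setminus R'_n$ belongs to $Q$. Since $R'_{n+1}$ is connected and $R'_n$ is nonempty, it follows that $Q\cap R'_n$ is nonempty. By Lemma~\ref{L:radial}, applied to $\psi'|_Q$, it is a connected subgraph of $Q$. Hence $\sigma(Q\cap R'_n)$ is a $(J\cap K)$-component of $Y_n$.

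This component lies in a $J$-component $C$ of $Y_n$ with labels in $wW_J$. Let $R\supset Q$ and $\psi$ be given by $(H_n)$ for $C$. The graph $Q\cap R_n$ is also connected, by Lemma~\ref{L:radial} applied to $\psi|_Q$. So its copy in $C$ is the same $(J\cap K)$-component, and
\[
Q\cap R_n=Q\cap R'_n.
\]
Consequently the block of $(w,C)$ contains a copy of $Q$ which extends $\sigma(Q\cap R'_n)$ and whose other vertices have label $w$. We use this copy to define $\sigma$ on $Q$.

All chambers of $Q\setminus R'_n$ lead to the same $Q$, so the definition is consistent. We obtain a map of colored graphs $\sigma:R'_{n+1}\to C'$ which preserves labels and satisfies $\pi\circ\sigma=\mathrm{id}$. It remains to see that $\sigma$ is onto. Suppose that $\sigma(z)$ lies on an edge of $Y_{n+1}$ of color $s\in K$. Then $\psi'(z)*s$ is the label of an end of this edge, so it has length at most $n+1$. By \eqref{E:fold}, the edge $\{z,zs\}$ lies in $R'_{n+1}$. Its image is the given edge, because $\sigma(z)$ has only one edge of color $s$. This proves $(H_{n+1})$.

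\smallskip
Let $Y=\bigcup_nY_n$. For spherical $K$, the labels on a $K$-component of $Y$ lie in one coset of the finite group $W_K$. By $(H_n)$ for large $n$, the map $\pi$ sends this component isomorphically onto a whole $K$-residue. Thus $\pi:Y\to X$ is a connected covering, and every lift of a closed gallery in a spherical residue is closed. Since $X$ is simply connected, $\pi$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
Apply Lemma~\ref{L:lower} to the folding of Proposition~\ref{P:CH}. The sufficient condition in the theorem is Lemma~\ref{L:examples}(a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:cells}]
Let $X$ be the flag graph of $T$, with $a_d=1$ and all other weights infinite. If $P$ has $N$ facets, then $\imath^*(T)=N\imath(X)$. The degree $m_{d-1,d}(c)$ is the number of cells around the ridge of $c$, and the other degrees are those of the regular tessellations. So Theorem~\ref{T:upper} gives the upper bound.

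For the lower bound, let $W$ have Schl\"afli symbol $\{p_1,\dots,p_{d-1},r_1\}$. By hypothesis $\{d-2,d-1,d\}$ is not spherical, so every spherical set omits one of these colors. A residue of type $S\setminus\{d\}$ is the flag graph of $P$. A residue of type $S\setminus\{d-1\}$ is the product of the flag graph of a facet with an edge. A residue of type $S\setminus\{d-2\}$ is the product of the flag graph of a ridge with a cycle of length at least $2r_1$. All of these, and hence their subresidues, are Cayley graphs of Coxeter groups with labels at least those of $W$.

Finally, $X$ is the dual graph of the barycentric subdivision of $T$. A null-homotopy of a closed gallery, put in general position, misses the simplices of codimension three and crosses those of codimension two in finitely many points. Thus the two-colored cycles normally generate the fundamental group of $X$. They are spherical residues, and Theorem~\ref{T:lower} applies.
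\end{proof}

To recover Theorem~\ref{T:Oh}, let $X$ be the flag graph of $G$, with $a_0=1$ and $a_1=a_2=\infty$. Then $\imath(X)=\inf_A|\partial A|/\sum_{v\in A}\deg v$, so $p_1\imath(X)\le\imath(G)\le p_2\imath(X)$. The maximal spherical residues are cycles, and $X$ is simply connected as above. Our two theorems place $\imath(X)$ between the model values $\Phi(p_1,q_1)/p_1$ and $\Phi(p_2,q_2)/p_2$.

\section{Proof of Theorem~\ref{T:right}}\label{S:right}
A ridge of $T$ may lie in an odd number of cells, so the facets of $T$ need not admit a consistent coloring by those of $P$. We therefore verify the hypothesis of Lemma~\ref{L:lower} directly.

Let $T'$ be the cubical subdivision of $T$. Its vertices are the nonempty faces of $T$, and its cubes are the intervals of the face poset, which are Boolean because $P$ is simple. The link of a face $F$, regarded as a vertex of $T'$, is the join of the link of $F$ in $T$ with the simplicial complex dual to the boundary of $F$. Both are flag complexes. By Gromov's criterion \cite{Gro}, $T'$ is CAT$(0)$.

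Let $h$ be the distance in the $1$-skeleton of $T'$ from a fixed vertex. We use the following standard properties of CAT$(0)$ cube complexes \cite{Che}. The function $h$ changes by exactly one along each edge. If a vertex $y$ has two distinct neighbors of smaller height, then the three vertices lie in a square whose fourth vertex has height $h(y)-2$.

For a cell $c$, let $\tau(c)$ be the set of its facets $F$ with $h(F)<h(c)$. Any two of them lie in a square with $c$, so they meet in a ridge. Let $F$ be the common facet of two cells $c_1$ and $c$. No square of $T'$ contains two cells, so $F$ belongs to $\tau(c_1)$ or to $\tau(c)$. We write $c_1\to c$ if $F\notin\tau(c_1)$, which means that $h(c_1)<h(F)<h(c)$.

\begin{lemma}\label{L:square}
Suppose that $c_1\to c$ across the facet $F_1$. Let $F_2\in\tau(c)\setminus\{F_1\}$ and $E=F_1\cap F_2$.
\begin{enumerate}[(a)]
\item The facet $F_1'\ne F_1$ of $c_1$ containing $E$ belongs to $\tau(c_1)$.
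\item If also $c_2\to c$ across $F_2$, then there is a cell $c_0$ containing $E$ with $c_0\to c_1$ and $c_0\to c_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $h(E)=h(c_1)=h(c)-2$. So $E$ and $c_1$ are lower neighbors of $F_1$, and the fourth vertex of their square is $F_1'$. Hence $h(F_1')=h(c)-3$, which proves (a).

In (b), the corresponding facet $F_2'$ of $c_2$ also has height $h(c)-3$. It differs from $F_1'$, since otherwise the link of $E$ would be a $3$-cycle. Thus $F_1'$ and $F_2'$ are two lower neighbors of $E$. The fourth vertex of their square is a cell $c_0$ of height $h(c)-4$ containing both.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:right}]
A \emph{frame} of a cell $c$ is a combinatorial isomorphism $P\to c$. It names the facets of $c$ by the generators of $W_P$. By induction on $h(c)$ we choose a frame and a label $\varphi(c)\in W_P$ for each cell, with two properties.
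\begin{enumerate}[(i)]
\item If $c_1\to c$ across a facet named $s$ in $c_1$, then the frame of $c$ is the mirror image of that of $c_1$, and $\varphi(c)=\varphi(c_1)*s$.
\item The names of the facets in $\tau(c)$ belong to $\Des(\varphi(c))$.
\end{enumerate}
If no arrow enters $c$, choose any frame, and let $\varphi(c)$ be the product of the names of the facets in $\tau(c)$. These names commute, so (ii) holds.

Otherwise choose an arrow $c_1\to c$, and define the frame and the label by (i). We check that a second arrow $c_2\to c$ gives the same result. In the notation of Lemma~\ref{L:square}, the frames and labels of $c_1$ and $c_2$ come from those of $c_0$. The two compositions of mirror maps from $c_0$ to $c$ both fix every face of $E$, and both send $F_1'$ to $F_2$. So they agree on a flag, and are equal. If $F_1$ and $F_2$ are named $s$ and $t$ in the resulting frame, the two labels are $\varphi(c_0)*t*s$ and $\varphi(c_0)*s*t$. These agree because $m_{st}=2$.

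To check (ii), note that $s$ is a descent of $\varphi(c)=\varphi(c_1)*s$. Let $F_2\in\tau(c)$ have a name $t\ne s$. The facet named $t$ in $c_1$ is $F_1'$, so $t\in\Des(\varphi(c_1))$ by Lemma~\ref{L:square}(a) and induction. Hence
\[
\varphi(c)*t=\varphi(c_1)*t*s=\varphi(c_1)*s=\varphi(c).
\]
This completes the induction.

Now suppose that $\varphi(c)s>\varphi(c)$. By (ii), the facet of $c$ named $s$ is not in $\tau(c)$, so there is an arrow $c\to c'$ across it. By (i), this facet is named $s$ in $c'$ too, and $\varphi(c')=\varphi(c)s$. Lemma~\ref{L:lower} finishes the proof.
\end{proof}

\section{Growth and random walks}\label{S:walks}
Positions and foldings also yield analogues of the Riemannian volume and heat kernel comparisons. Let $N_n(X)$ be the number of chambers at distance $n$ from $o$. Assume that $a=\sum_sa_s\le1/2$, and consider the random walk which moves from $c$ to $cs$ with probability $a_s$ and stays at $c$ with probability $1-a$. Let $k_n^X$ be its distribution after $n$ steps from $o$. On $W$ the base point is $1$.

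\begin{theorem}\label{T:walks}
Under the hypothesis of Theorem~\ref{T:upper}, for every $o$ and $n$,
\[
N_n(X)\le N_n(W)\qquad\text{and}\qquad k_n^X(o)\ge k_n^W(1).
\]
Under the hypotheses of Theorem~\ref{T:lower}, both inequalities are reversed.
\end{theorem}

\begin{proof}
On both graphs,
\begin{equation}\label{E:heat}
k_{n+1}(c)=(1-a)k_n(c)+\sum_sa_sk_n(cs).
\end{equation}
We first recall why $k_n^W$ is decreasing (cf.\ \cite{LW, Whi}). For a reflection $t$, the functions $g_n(x)=k_n^W(x)-k_n^W(tx)$ satisfy \eqref{E:heat}, and $g_0\ge0$ on $H_t$. The only possible neighbor of $x\in H_t$ outside $H_t$ is $tx$, where $g_n(tx)=-g_n(x)$. So if $g_n\ge0$ on $H_t$, then $g_{n+1}\ge(1-2a)g_n\ge0$ there.

Assume the hypothesis of Theorem~\ref{T:upper}. A chamber at distance $n$ from $o$ has a position of length at most $n$, and none of smaller length. So Lemma~\ref{L:pos}(a) gives $N_n(X)\le N_n(W)$. Next we claim that
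\[
k_n^X(c)\ge k_n^W(x)\qquad\text{whenever }c\in B(x).
\]
This is clear for $n=0$. In the inductive step we may take $x$ to be a position of $c$, because $k_{n+1}^W$ is decreasing. Then Lemma~\ref{L:pos}(b) allows us to compare \eqref{E:heat} term by term.

Under the hypotheses of Theorem~\ref{T:lower}, take $\varphi$ from Proposition~\ref{P:CH}. By \eqref{E:fold}, the gallery from $o$ whose type is a reduced word for $x$ ends at a chamber with label $x$. This chamber is at distance exactly $\ell(x)$ from $o$, since $\ell\circ\varphi$ changes by at most one along an edge. Thus $N_n(X)\ge N_n(W)$. Finally, $\varphi(cs)\ge\varphi(c)s$ by \eqref{E:fold}. So \eqref{E:heat} and induction give $k_n^X(c)\le k_n^W(\varphi(c))$ for all $c$.
\end{proof}

When $X$ is itself a Coxeter group, the statement about spheres is Terragni's theorem \cite{Ter}. When $W$ is finite, the first inequality gives $|X|\le|W|$, a combinatorial form of the theorems of Myers and Bishop.

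\section{Remarks on the hypotheses}\label{S:last}
Some condition on links is necessary in Theorem~\ref{T:lower}. Let $W$ be the symmetry group of the hyperbolic honeycomb $\{3,5,3\}$, so that $\imath(W)>0$. Adding the relations $(s_0s_1s_2)^5=(s_1s_2s_3)^5=1$ gives the group of order $660$ of the $11$-cell \cite{Cox}. Its Cayley graph has the same degrees as $W$. It is simply connected in our sense, because each relation lies in a spherical residue. Being finite, it has isoperimetric constant zero.

In Theorem~\ref{T:upper} and Corollary~\ref{C:cox}, sets of size at most $n$ cannot be replaced by sets of size exactly $n$. Raising one label turns the free product of $(\mathbb Z/2)^3$ and $\mathbb Z/2$ into the free product of $\mathrm{Sym}(3)\times\mathbb Z/2$ and $\mathbb Z/2$. The second Cayley graph contains a hexagonal prism, with $12$ vertices and $18$ edges. The first is a tree of $3$-cubes, in which $12$ vertices span at most $17$ edges.

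Two questions are left open. We do not know whether $\Lambda_\alpha(X,n)\ge\Lambda_\alpha(W,n)$ for every $n$ under the hypotheses of Theorem~\ref{T:lower}. Nor do we know whether, for Euclidean and hyperbolic reflection groups in general, the link condition can be replaced by the metric condition CAT$(0)$ or CAT$(-1)$, as it can for right-angled cells. In particular, for CAT$(-1)$ tessellations by the cells of $\{4,3,5\}$, $\{5,3,5\}$ or $\{3,5,3\}$, the sharp lower bound is proved here only under the link condition.

\end{document}
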